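\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ol}{\overline}
\newcommand{\one}{\bm{1}}
\newcommand{\T}{\mathrm{T}}
\allowdisplaybreaks

\title[The Nordhaus--Gaddum product problem for the $Q$-index]{The Nordhaus--Gaddum product problem for the signless Laplacian spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve a problem of Ashraf and Tayfeh-Rezaie on the largest signless Laplacian eigenvalue $q_1$ of a graph $G$ and of its complement $\ol G$. In 2014 they asked whether the maximum of $q_1(G)q_1(\ol G)$ over graphs of order $n$ is asymptotic to $\frac5{18}(4+\sqrt{14})n^2=2.15046\ldots n^2$. The best upper bound so far has been about $\frac94n^2$. We show that the answer is negative, that the correct constant is an explicit algebraic number $2.15048\ldots$, and that for sufficiently large $n$ every extremal graph is a complete split graph or the complement of one. The main step is a sharp inequality between $q_1(G)$ and $q_1(\ol G)$, valid for every order. It shows that complete split graphs trace the upper boundary of the set of pairs $(q_1(G),q_1(\ol G))$.
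\end{abstract}

\maketitle

\section{Introduction}

A recurring question in spectral graph theory is how large an eigenvalue can be simultaneously in a graph and in its complement. This paper treats the question for the signless Laplacian. Let $G$ be a simple graph of order $n$ with adjacency matrix $A(G)$ and diagonal degree matrix $D(G)$, and let $\ol G$ be its complement. The largest eigenvalue of $A(G)$ is denoted by $\lambda_1(G)$. The largest eigenvalue of the \emph{signless Laplacian} $Q(G):=D(G)+A(G)$ is denoted by $q_1(G)$ and is called the \emph{$Q$-index}. The \emph{complete split graph} $CS_{n,k}$ is the join of a clique of order $k$ and an independent set of order $n-k$. Put
\[
p(G):=q_1(G)\,q_1(\ol G),\qquad p(n):=\max\{p(G): |V(G)|=n\}.
\]
We consider the following problem.

\begin{problem}[Ashraf and Tayfeh-Rezaie \cite{AT}]\label{prob}
Find the asymptotic behaviour of $p(n)$. Does $p(n)/n^2$ tend to $\frac5{18}(4+\sqrt{14})$?
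\end{problem}

We prove a general inequality between $q_1(G)$ and $q_1(\ol G)$ in Section \ref{sec3}. In Section \ref{sec4} we use it to solve Problem \ref{prob} and to identify the extremal graphs for large $n$.

\subsection{Nordhaus--Gaddum problems for spectral radii}

Bounds on the sum or the product of a parameter of $G$ and of $\ol G$ are named after Nordhaus and Gaddum \cite{NG}; see \cite{AH} for a survey. For the adjacency matrix, Nikiforov \cite{Nik} conjectured that $\lambda_1(G)+\lambda_1(\ol G)\le\frac43n+O(1)$. After progress by Csikv\'ari \cite{Csi}, this was proved by Terpai \cite{Ter} with graph limits. Liu \cite{Liu} showed that for large $n$ the maximum is attained by complete split graphs, and Cheng and Weng \cite{CW} removed the restriction on $n$. Other eigenvalues and related settings are treated in \cite{Aga,HL,WJ}.

For the $Q$-index, Aouchiche and Hansen \cite{AH} conjectured that the star maximizes both the sum and the product. Ashraf and Tayfeh-Rezaie \cite{AT} proved the first conjecture: for $n\ge2$,
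\begin{equation}\label{eq:AT}
q_1(G)+q_1(\ol G)\le 3n-4 .
\end{equation}
They disproved the second one. The star gives $2n(n-2)$, whereas $CS_{n,k}$ with $k\approx n/6$ gives the constant in Problem \ref{prob}. Together with \eqref{eq:AT}, this yields
\[
\frac5{18}(4+\sqrt{14})\,n^2-O(n)\le p(n)\le\frac{(3n-4)^2}{4}.
\]
We are not aware of any later improvement of either constant.

\subsection{Main results}

For real $k\in[0,n-1]$ define
\[
\sigma_n(k):=\frac{n+2k-2+\sqrt{(n-2)^2+4k(n-k)}}2,\qquad \tau_n(k):=2(n-1-k).
\]
If $k\ge1$ is an integer, these are the $Q$-indices of $CS_{n,k}$ and of its complement.

\begin{theorem}\label{thm:boundary}
Let $G$ be a graph of order $n\ge3$ with $q_1(G)\le q_1(\ol G)$, and define the real number $k$ by $q_1(\ol G)=\tau_n(k)$. Then
\[
q_1(G)\le\sigma_n(k).
\]
\end{theorem}

Equality holds for every graph $CS_{n,k}$ with $k\ge1$ that satisfies the hypothesis. Thus any symmetric increasing function of $q_1(G)$ and $q_1(\ol G)$ is bounded by its maximum on the curve $(\sigma_n(k),\tau_n(k))$. For instance, we obtain the following Ramsey-type bound, whose leading term is $(1+1/\sqrt5)n$.

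\begin{corollary}\label{cor:min}
Every graph $G$ of order $n\ge4$ satisfies
\[
\min\{q_1(G),q_1(\ol G)\}\le\frac{5n-7+\sqrt{5n^2-10n+9}}5,
\]
and some complete split graph comes within $2$ of this bound.
\end{corollary}

Let $\kappa=0.164269\ldots$ be the smallest root of $16x^3-32x^2+17x-2$, and put
\[
\rho:=\frac{8\kappa(1-\kappa)(1-2\kappa)}{1-4\kappa}=2.15048\ldots .
\]
Let $k_n$ be the point of $[0,n-1]$ at which $\sigma_n\tau_n$ is largest. We shall see that $k_n$ is unique and that $k_n=\kappa n+O(1)$.

\begin{theorem}\label{thm:product}
We have $p(n)=\rho n^2+O(n)$, and $\rho>\frac5{18}(4+\sqrt{14})$. Moreover, if $n$ is sufficiently large and $p(G)=p(n)$, then $G$ or $\ol G$ is $CS_{n,k}$ with $k\in\{\lfloor k_n\rfloor,\lceil k_n\rceil\}$.
\end{theorem}

Our strategy is the one used by Liu \cite{Liu}, which builds on \cite{Ter,BRTU}. One solves a continuous version of the problem and shows that an extremal graph is close to the continuous optimum. The Perron vectors of $G$ and $\ol G$ then decide the adjacency of each pair of vertices.

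Two features of the present problem call for a new first step. The normalized $Q$-index is not continuous in the cut metric, as the star shows. Also, the product cannot be handled through linear combinations, because the midpoint of the pairs given by the star and its complement has product $(3n-4)^2/4$. We therefore replace graphons by threshold graphs with real vertex weights, and prove that their layers can be removed one at a time. The passage to threshold graphs is Csikv\'ari's idea \cite{Csi}. The reduction to two layers is in the spirit of \cite{AK,RW}, where densities of stars are maximized.

\section{Preliminaries}

\subsection{Notation}

We write $N_G(v)$ and $d_G(v)$ for the neighbourhood and the degree of a vertex $v$. The all-ones vector and matrix are $\one$ and $J$. We use the identities
\begin{equation}\label{eq:basic}
\bm x^\T Q(G)\bm x=\sum_{uv\in E(G)}(x_u+x_v)^2,\qquad Q(G)+Q(\ol G)=(n-2)I+J .
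\end{equation}
They show that $Q(G)$ is positive semidefinite and that its second largest eigenvalue is at most $n-2$.

The number $\sigma_n(k)$ is the larger root of
\begin{equation}\label{eq:quad}
x^2-(n+2k-2)x+2k(k-1).
\end{equation}
For $n\ge3$ the function $\sigma_n$ is concave, $\sigma_n(1)=n$, and
\[
\sigma_n'(k)=1+\frac{n-2k}{\sqrt{(n-2)^2+4k(n-k)}}.
\]
Hence $\sigma_n$ is increasing on $[0,n-1]$, and $\sigma_n'<2$ on $[1,n-1]$. In particular, $\sigma_n+\tau_n$ is decreasing on $[1,n-1]$.

\subsection{Threshold graphs and layered graphs}

A \emph{threshold graph} is built from one vertex by repeatedly adding an isolated or a dominating vertex. Equivalently \cite{CH}, for all vertices $u,v$ one of $N_G(u)\setminus\{v\}$ and $N_G(v)\setminus\{u\}$ contains the other. The next lemma is the signless Laplacian form of an argument in \cite{Csi}.

\begin{lemma}\label{lem:threshold}
For every graph $G$ there is a threshold graph $G'$ of the same order with $q_1(G')\ge q_1(G)$ and $q_1(\ol{G'})\ge q_1(\ol G)$.
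\end{lemma}

\begin{proof}
Suppose that the containment condition fails for $u,v$. Form $G_{uv}$ by replacing each edge $vw$ with $w\notin N_G(u)\cup\{u\}$ by $uw$. Then $G_{uv}\cong G_{vu}$, and the complement of $G_{uv}$ is $(\ol G)_{vu}$.

Let $\bm x$ be a nonnegative eigenvector for $q_1(G)$, and assume by symmetry that $x_u\ge x_v$. By \eqref{eq:basic}, $q_1(G_{uv})\ge q_1(G)$. The same argument applies to the complement. The operation increases the sum of the squares of the degrees, so repeating it leads to a threshold graph.
\end{proof}

A \emph{layered graph} $F$ of order $n$ is a finite sequence of layers. Layer $i$ has a type $\varepsilon_i\in\{0,1\}$ and a real weight $w_i\ge0$, where $w_1\ge1$ and $\sum_iw_i=n$. Put $a_{ij}:=\varepsilon_{\max\{i,j\}}$, and define the matrix $Q(F)$ by
\[
(Q(F)\bm f)_i:=\sum_ja_{ij}w_j(f_i+f_j)-2a_{ii}f_i .
\]
This matrix is self-adjoint for $\langle\bm f,\bm g\rangle:=\sum_iw_if_ig_i$. Its eigenvalues are those of the symmetric matrix with the same diagonal and with off-diagonal entries $a_{ij}\sqrt{w_iw_j}$. So its largest eigenvalue $q_1(F)$ is continuous in the weights.

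The complement $\ol F$ is obtained by changing every type, and
\begin{equation}\label{eq:complement}
Q(F)\bm f+Q(\ol F)\bm f=(n-2)\bm f+\langle\bm f,\one\rangle\one .
\end{equation}
Threshold graphs are the layered graphs in which all weights equal $1$. The layered graph with types $0,1$ and weights $n-k,k$ has $q_1(F)=\sigma_n(k)$ and $q_1(\ol F)=\tau_n(k)$.

\begin{lemma}\label{lem:merge}
Let $F$ be a layered graph of order $n$ with $q_1(F)>n$ and $q_1(\ol F)>n$. Suppose that some weight is $0$, or that two consecutive layers have the same type, or that $w_1=1$. Then a layered graph of order $n$ with fewer layers has the same two $Q$-indices.
\end{lemma}

\begin{proof}
Delete the layer $i$ of weight $0$, or merge the layers $i,i+1$ of equal type. This removes from the spectrum only the eigenvalue $\sum_ja_{ij}w_j-2a_{ii}$, which is at most $n$. The same holds for $\ol F$. If $w_1=1$, then $Q(F)$ and $Q(\ol F)$ do not depend on $\varepsilon_1$, so the first two layers can be given the same type.
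\end{proof}

\section{The $Q$-indices of a graph and its complement}\label{sec3}

In this section we prove Theorem \ref{thm:boundary}. We begin with a lemma about one rational function. For real $b,k,s$, write $\zeta=s-k$ and put
\[
\chi(s):=\zeta(\zeta-b-k+2)-kb,\qquad \theta(s):=(k+2b-1)\zeta+b(k+1),\qquad R(s):=\frac{\chi(s)}{2k\,\theta(s)} .
\]
We regard $R(s)$ as a function of $(b,k)$, with $s$ fixed.

\begin{lemma}\label{lem:analytic}
Let $b>1$, $k>0$, $z>k+\max\{b,k\}$ and $y<-2$. Then arbitrarily close to $(b,k)$ there are points at which $R(z)$ and $R(y)$ are both strictly smaller than at $(b,k)$.
\end{lemma}

\begin{proof}
The hypotheses give $\theta(z)>0>\theta(y)$. Differentiation yields
\begin{equation}\label{eq:derivatives}
\partial_bR=-\frac{\zeta(\zeta+1)^2}{k\,\theta^2},\qquad
\partial_kR-\partial_bR=\frac{h(s)}{2k}\,\partial_bR,
\end{equation}
where, with $\beta:=b-1$,
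\begin{align*}
h(s)&:=\frac{s(\zeta-b+2)\big((2b-1)\zeta+b\big)}{\zeta(\zeta+1)^2}\\
&\phantom{:}=2b-1+\frac{k\beta(\beta+2)-2\beta(\beta+1)}{\zeta+1}-\frac{(k-1)\beta^2}{(\zeta+1)^2}-\frac{k(\beta^2-1)}{\zeta}.
\end{align*}
The first expression shows that $h(y)>0$. Since $\partial_bR(y)\ne0$, the level set of $R(y)$ through $(b,k)$ is a smooth curve. By \eqref{eq:derivatives} it can be parametrized so that
\[
\dot b=1+\eta,\qquad \dot k=-\eta,\qquad\text{where }\eta:=2k/h(y)>0 .
\]
It suffices to find nearby points of this curve with smaller $R(z)$, because a further small change of $b$ then decreases $R(y)$ as well. Along the curve,
\[
\dot R(z)=\partial_bR(z)\Big(1-\frac{h(z)}{h(y)}\Big),
\]
which has the sign of $h(z)-h(y)$.

From now on let $\zeta=z-k$ and $\omega=k-y$. Then $\zeta>\max\{b,k\}$ and $\omega>k+2$. Put
\[
T:=\frac1{\zeta+1}-\frac1{\omega-1},\qquad \nu:=\Big(1+\frac1\zeta\Big)\Big(1-\frac1\omega\Big)>0 .
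\]
The second expression for $h$ gives $h(z)-h(y)=\big(\frac1{\zeta+1}+\frac1{\omega-1}\big)M$, where
\[
M:=k\beta(\beta+2)-2\beta(\beta+1)-(k-1)\beta^2T-k(\beta^2-1)\nu .
\]
If $M\ne0$, then $R(z)$ decreases in one of the two directions, and we are done. So assume that $M=0$. We shall prove that
\begin{equation}\label{eq:goal}
\partial_bM<0\quad\text{and}\quad\partial_bM<\partial_kM .
\end{equation}
Then $\dot M=\partial_bM+\eta(\partial_bM-\partial_kM)<0$. Hence $M$ becomes negative in the forward direction, and $R(z)$ decreases there.

Direct computation gives
\begin{align}
\partial_bM&=2(k-1)+2\beta\big(k-2+(1-k)T-k\nu\big),\label{eq:Mb1}\\
\beta\,\partial_bM-2M&=-2\beta(k-1)-2k\nu .\label{eq:Mb2}
\end{align}
Using $M=0$, we also have
\[
\partial_kM=\frac{\beta^2}k\Big(2+\frac2\beta-T\Big)-(k-1)\beta^2\,\partial_kT-k(\beta^2-1)\,\partial_k\nu,
\]
where
\[
\partial_kT=\frac1{(\zeta+1)^2}+\frac1{(\omega-1)^2},\qquad
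\partial_k\nu=\frac{1-1/\omega}{\zeta^2}+\frac{1+1/\zeta}{\omega^2}.
\]
Now $T<1/\zeta<1/\beta$ and $0<k\,\partial_k\nu<k/\zeta^2+(1+1/\zeta)/k$. Therefore
\begin{equation}\label{eq:Mk}
\frac{\partial_kM}{\beta^2}>\frac1k-\frac k{\zeta^2}-(k-1)\,\partial_kT .
\end{equation}

Suppose that $k\le1$. Then \eqref{eq:Mb1} and $T<1$ give $\partial_bM<0$, while \eqref{eq:Mk} and $\zeta>k$ give $\partial_kM>0$.

Suppose that $k>1$. Then \eqref{eq:Mb2} gives $\partial_bM<-2(k-1)$. Since $\partial_kT<\zeta^{-2}+k^{-2}$, it follows from \eqref{eq:Mk} that
\[
\frac{\partial_kM}{\beta^2}>\frac1{k^2}-\frac{2k-1}{\zeta^2}>-\frac{2(k-1)}{\zeta^2}.
\]
As $\beta<\zeta$, we get $\partial_kM>-2(k-1)$. Thus \eqref{eq:goal} holds in both cases.
\end{proof}

\begin{lemma}\label{lem:improve}
Let $F$ be a layered graph of order $n$ with at least three layers, alternating types, positive weights and $w_1>1$. Suppose that $q_1(F)>n$ and $q_1(\ol F)>n$. Then the first three weights can be changed slightly, keeping their sum, so that both $Q$-indices strictly increase.
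\end{lemma}

\begin{proof}
Replacing $F$ by $\ol F$ if necessary, we may assume that the first three layers have types $0,1,0$. Let their weights be $b,k,d$. They form a layered graph $\Gamma$ of order $N=b+k+d$, with
\[
Q(\Gamma)=\begin{pmatrix}k&k&0\\ b&b+2k-2&0\\0&0&0\end{pmatrix}.
\]
The characteristic polynomial of the upper $2\times2$ block is $\chi$. With $\zeta=s-k$, the vector $\bm f_s:=\big(s(\zeta-b+2),\,s(\zeta+b),\,\chi(s)\big)^\T$ satisfies
\begin{equation}\label{eq:fs}
(sI-Q(\Gamma))\bm f_s=s\chi(s)\one,\qquad \langle\bm f_s,\one\rangle=N\chi(s)+2k\theta(s).
\end{equation}
Whenever $\theta(s)$ and $\langle\bm f_s,\one\rangle$ are nonzero, put
\[
\psi(s):=\frac{s\chi(s)}{\langle\bm f_s,\one\rangle}=\frac{sR(s)}{1+NR(s)} .
\]

Let $K$ and $\ol K$ be the total weights of the remaining layers of type $1$ and of type $0$, respectively. Set
\[
z:=q_1(F)-K,\qquad \ol z:=q_1(\ol F)-\ol K,\qquad y:=N-2-\ol z .
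\]
Then $z,\ol z>N$, so $z>k+b$ and $y<-2$. Testing $Q(F)$ on vectors supported on $\Gamma$ gives $z\ge q_1(\Gamma)$. Hence $\chi(z)\ge0$, and $z>2k$ because $\chi(2k)=2k(1-b)<0$. Thus Lemma \ref{lem:analytic} applies. Note also that $\chi(y)>0$.

Let $\bm x$ be a nonnegative eigenvector for $q_1(F)$, and let $\bm x_\Gamma$ be its restriction to $\Gamma$. Put
\[
S:=\langle\bm x_\Gamma,\one\rangle,\qquad X:=\sum_{j\ge4}\varepsilon_jw_jx_j .
\]
The layers up to the last one of type $1$ form an irreducible block of $Q(F)$, and all other rows vanish. So $S>0$. The eigenvalue equations on $\Gamma$ read $(zI-Q(\Gamma))\bm x_\Gamma=X\one$. Since $\langle\bm f_z,\one\rangle>0$, pairing them with $\bm f_z$ gives $X=\psi(z)S$. Hence
\begin{equation}\label{eq:form1}
\langle\bm x_\Gamma,(zI-Q(\Gamma))\bm x_\Gamma\rangle=\psi(z)S^2 .
\end{equation}

Define $\ol{\bm x}$, $\ol S>0$ and $\ol X\ge0$ in the same way for $\ol F$. By \eqref{eq:complement}, the eigenvalue equations on $\ol\Gamma$ are equivalent to $(yI-Q(\Gamma))\ol{\bm x}_\Gamma=-(\ol X+\ol S)\one$. Pairing with $\bm f_y$ gives
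\[
-(\ol X+\ol S)\langle\bm f_y,\one\rangle=y\chi(y)\ol S\ne0 .
\]
So $\psi(y)$ is defined, and
\begin{equation}\label{eq:form2}
\langle\ol{\bm x}_\Gamma,(\ol zI-Q(\ol\Gamma))\ol{\bm x}_\Gamma\rangle=\ol X\,\ol S=-(\psi(y)+1)\ol S^{\,2}.
\end{equation}

Choose $(b',k')$ close to $(b,k)$ by Lemma \ref{lem:analytic}, and let $d'=N-b'-k'$. We use primes for the objects defined by the new weights, keeping $z$, $\ol z$ and $y$ fixed. The derivative of $\psi$ with respect to $R$ has the sign of $s$. Therefore
\[
\psi'(z)<\psi(z),\qquad \psi'(y)>\psi(y).
\]

Obtain $\bm x'$ from $\bm x$ by replacing $\bm x_\Gamma$ with $S\bm f'_z/\langle\bm f'_z,\one\rangle$. The form $\langle\bm x,(q_1(F)I-Q(F))\bm x\rangle$ equals $0$. It is the sum of the left side of \eqref{eq:form1} and of terms that involve the first three layers only through $N$ and $S$. Both $N$ and $S$ are unchanged, so \eqref{eq:fs} gives
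\[
\langle\bm x',(q_1(F)I-Q(F'))\bm x'\rangle=\big(\psi'(z)-\psi(z)\big)S^2<0 .
\]
Thus $q_1(F')>q_1(F)$. Likewise, replace $\ol{\bm x}_\Gamma$ with $\ol S\bm f'_y/\langle\bm f'_y,\one\rangle$. By \eqref{eq:complement} and \eqref{eq:form2}, the corresponding form for the complement becomes $(\psi(y)-\psi'(y))\ol S^{\,2}<0$. Hence $q_1(\ol{F'})>q_1(\ol F)$.
\end{proof}

We can now prove the general inequality.

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Write $q=q_1(G)$ and $\ol q=q_1(\ol G)=\tau_n(k)$, and suppose that $q>\sigma_n(k)$. If $k\le1$, then the smaller root of \eqref{eq:quad} is at most $0$. In that case \eqref{eq:AT} gives $q\le n+2k-2\le\sigma_n(k)$. So $k>1$, and $\ol q\ge q>\sigma_n(1)=n$.

Consider the layered graphs $F$ of order $n$ with at most $n$ layers such that $q_1(F)\ge q$ and $q_1(\ol F)\ge\ol q$. They form a compact set, which is nonempty by Lemma \ref{lem:threshold}. Choose $F$ in this set with $q_1(F)+q_1(\ol F)$ maximum and, subject to this, with the fewest layers. One layer is impossible, as one of the two indices would be $0$. By Lemmas \ref{lem:merge} and \ref{lem:improve}, $F$ has exactly two layers, and they have different types. Let $\ell$ be the weight of the second layer.

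If the types are $0,1$, then $q\le\sigma_n(\ell)$ and $\tau_n(k)\le\tau_n(\ell)$. Hence $\ell\le k$ and $q\le\sigma_n(k)$, a contradiction.

If the types are $1,0$, then $q\le\tau_n(\ell)$ and $\ol q\le\sigma_n(\ell)$. From $\sigma_n(\ell)\ge\ol q\ge q>\sigma_n(k)$ we get $\ell>k>1$. Consequently
\[
q+\ol q\le\sigma_n(\ell)+\tau_n(\ell)<\sigma_n(k)+\tau_n(k)=\sigma_n(k)+\ol q,
\]
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:min}]
Since $\sigma_n(1)=n\le\tau_n(1)$, there is a unique $k_0\in[1,n-1]$ with $\sigma_n(k_0)=\tau_n(k_0)=:t$, and $t\ge n$. By Theorem \ref{thm:boundary}, the smaller of the two indices is at most $\min\{\sigma_n(k),\tau_n(k)\}\le t$. Substituting $k_0=n-1-t/2$ in \eqref{eq:quad} gives
\[
5t^2-(10n-14)t+4(n-1)(n-2)=0,
\]
and $t$ is the larger root. Both indices of $CS_{n,\lfloor k_0\rfloor}$ are at least $t-2$.
\end{proof}

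\section{Graphs of maximum product}\label{sec4}

In this section $n$ is sufficiently large, and $G$ is a graph of order $n$ with $p(G)=p(n)$. We write $H=\ol G$, $q=q_1(G)$ and $\ol q=q_1(H)$, and we assume that $q\le\ol q=\tau_n(k)$. Let $\bm x$ and $\ol{\bm x}$ be nonnegative unit eigenvectors for $q$ and $\ol q$. Put $\sigma:=4\kappa(1-2\kappa)/(1-4\kappa)=1.2865\ldots$, so that $\rho=2(1-\kappa)\sigma$. All implied constants are absolute.

\begin{lemma}\label{lem:values}
We have $p(n)=\rho n^2+O(n)$ and $\rho>\frac5{18}(4+\sqrt{14})$. Moreover,
\[
q=\sigma n+O(1),\qquad \ol q=2(1-\kappa)n+O(1),\qquad 0\le\sigma_n(k)-q=O(1/n).
\]
\end{lemma}

\begin{proof}
Let $P_n:=\sigma_n\tau_n$. Then $P_n''=\tau_n\sigma_n''-4\sigma_n'$. So $P_n$ is strictly concave, $P_n''=O(1)$, and $P_n''\le-4$ on $[0,n/2]$. Up to $O(1/n)$, the function $P_n(xn)/n^2$ and its derivative agree with the strictly concave function
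\[
f(x):=2(1-x)s(x),\qquad s(x):=\tfrac12\big(1+2x+\sqrt{1+4x-4x^2}\big)
\]
and its derivative.

Since $f'(0)>0>f'(1/4)$, the maximum of $f$ lies in $(0,1/4)$. We have $s^2-(1+2x)s+2x^2=0$, and with this relation the equation $f'(x)=0$ becomes $(1-4x)s=4x(1-2x)$. Eliminating $s$ gives $16x^3-32x^2+17x-2=0$. This cubic is increasing on $(-\infty,1/4]$. Hence the maximum is at $\kappa$, with $s(\kappa)=\sigma$ and $f(\kappa)=\rho$, and $k_n=\kappa n+O(1)$. As $1/6$ is not a root of the cubic, $\rho>f(1/6)=\frac5{18}(4+\sqrt{14})$.

By Theorem \ref{thm:boundary} and the maximality of $G$,
\[
P_n(k_n)\ge P_n(k)\ge q\ol q\ge P_n(\lfloor k_n\rfloor)\ge P_n(k_n)-O(1).
\]
Thus $p(n)=\rho n^2+O(n)$, $k=k_n+O(1)$ and $(\sigma_n(k)-q)\ol q=O(1)$. The remaining statements follow.
\end{proof}

The next lemma is the analogue for the product of the adjacency criterion in \cite{Liu}. For distinct vertices $u,v$, put
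\[
\Delta_{uv}:=\ol q\,(x_u+x_v)^2-q\,(\ol x_u+\ol x_v)^2,\qquad \delta_{uv}:=(x_u+x_v)^2(\ol x_u+\ol x_v)^2 .
\]

\begin{lemma}\label{lem:adjacent}
If $\Delta_{uv}>\delta_{uv}$, then $uv\in E(G)$. If $\Delta_{uv}<-\delta_{uv}$, then $uv\notin E(G)$.
\end{lemma}

\begin{proof}
If $uv\notin E(G)$, then \eqref{eq:basic} gives
\[
p(G+uv)\ge\big(q+(x_u+x_v)^2\big)\big(\ol q-(\ol x_u+\ol x_v)^2\big)=p(G)+\Delta_{uv}-\delta_{uv}.
\]
Similarly, if $uv\in E(G)$, then $p(G-uv)\ge p(G)-\Delta_{uv}-\delta_{uv}$. Both assertions follow from the maximality of $G$.
\end{proof}

To find the approximate structure of $G$, we apply Theorem \ref{thm:boundary} a second time, to $G$ with additional dominating vertices.

\begin{lemma}\label{lem:regular}
We have $|E(H)|=\ol q(\ol q+2)/8+O(1)$ and
\[
\sum_{uv\in E(H)}\big(\ol q-d_H(u)-d_H(v)\big)^2=O(n^2).
\]
\end{lemma}

\begin{proof}
Let $\mu_i\in[0,\ol q]$ be the eigenvalues of $Q(H)$, with orthonormal eigenvectors $\bm v_i$, and let $\alpha_i:=(\one^\T\bm v_i)^2$. Then $\sum_i\alpha_i=n$ and $\sum_i\alpha_i\mu_i=4|E(H)|$. For $c>0$ define
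\[
W(c):=\sum_i\frac{\alpha_i\mu_i}{c+\mu_i},\qquad
\Theta(c):=(c+\ol q)W(c)=4|E(H)|+\sum_i\frac{\alpha_i\mu_i(\ol q-\mu_i)}{c+\mu_i}.
\]

Let $c_0:=q-n+2$, which is at least $0.28n$. By \eqref{eq:basic}, $(c_0I+Q(H))\bm x=(\one^\T\bm x)\one$. Therefore $\sum_i\alpha_i/(c_0+\mu_i)=1$, and so $W(c_0)=n-c_0$. Expanding $(c_0+\ol q)(n-c_0)$, we obtain
\begin{equation}\label{eq:Theta}
\Theta(c_0)-\tfrac12\ol q(\ol q+2)=-\big(q^2-(n+2k-2)q+2k(k-1)\big)=(\sigma_n(k)-q)(q-\sigma^-),
\end{equation}
where $\sigma^-\in[0,n]$ is the smaller root of \eqref{eq:quad}. By Lemma \ref{lem:values}, the quantity in \eqref{eq:Theta} is $O(1)$.

Let $G'$ be the join of $G$ and a clique of order $\ell:=\lfloor n/100\rfloor$. Its complement is $H$ together with $\ell$ isolated vertices, so it has the same $\ol q$, $W$ and $\Theta$. Since $G'$ has a dominating vertex, \eqref{eq:AT} gives
\[
n+\ell\le q_1(G')\le3(n+\ell)-\ol q<\ol q .
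\]
Put $c_1:=q_1(G')-(n+\ell)+2$. Theorem \ref{thm:boundary} and the identity \eqref{eq:Theta}, both applied to $G'$, show that $\Theta(c_1)\ge\frac12\ol q(\ol q+2)$. Moreover, $\sum_i\alpha_i/(c_1+\mu_i)=1-\ell/c_1<1$, so $c_1>c_0$. As $W$ is decreasing and $W(c_1)=n+\ell-c_1$, we get $c_1-c_0\ge\ell$. Therefore
\[
\ell\sum_i\frac{\alpha_i\mu_i(\ol q-\mu_i)}{(c_0+\mu_i)(c_1+\mu_i)}\le\Theta(c_0)-\Theta(c_1)=O(1),
\]
and hence $\sum_i\alpha_i\mu_i(\ol q-\mu_i)=O(n)$.

It follows that $\Theta(c_0)=4|E(H)|+O(1)$, and \eqref{eq:Theta} gives the first assertion. For the second, let $\bm\xi:=(\ol qI-Q(H))\one$, so that $\xi_v=\ol q-2d_H(v)$. Then
\[
\sum_{uv\in E(H)}(\xi_u+\xi_v)^2=\bm\xi^\T Q(H)\bm\xi=\sum_i\alpha_i\mu_i(\ol q-\mu_i)^2=O(n^2).\qedhere
\]
\end{proof}

Let $C:=\{v: d_H(v)\ge0.6n\}$, and let $G_0$ be the complete split graph on $V(G)$ with independent set $C$.

\begin{lemma}\label{lem:structure}
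We have $|C|=(1-\kappa)n+O(\sqrt n)$, and every vertex lies in $O(\sqrt n)$ pairs on which $G$ and $G_0$ differ.
\end{lemma}

\begin{proof}
We have $\ol q>1.67n$. So each edge of $H$ with an end outside $C$ contributes at least $(0.07n)^2$ to the sum in Lemma \ref{lem:regular}, and there are only $O(1)$ such edges. In particular, $H[C]$ has minimum degree $\delta\ge0.6n-O(1)$.

The complement of $H[C]$ has $Q$-index at most $2(|C|-1-\delta)$. By \eqref{eq:basic}, every eigenvalue of $Q(H[C])$ is at least $2\delta-|C|\ge0.1n$. Applying this to the restriction of $\bm\xi$ to $C$, we obtain $\sum_{v\in C}\xi_v^2=O(n)$. Thus $d_H(v)=\ol q/2+O(\sqrt n)$ for every $v\in C$.

Summing the degrees and using the value of $|E(H)|$, we find that $|C|=\ol q/2+O(\sqrt n)$. Hence each vertex of $C$ is adjacent in $H$ to all but $O(\sqrt n)$ vertices of $C$.
\end{proof}

\begin{lemma}\label{lem:vectors}
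If $v\in C$, then $0.3<\sqrt n\,x_v<0.4$ and $1<\sqrt n\,\ol x_v<1.1$. If $v\notin C$, then $2.3<\sqrt n\,x_v<2.4$ and $\sqrt n\,\ol x_v<0.1$.
\end{lemma}

\begin{proof}
Let $\bm x^0$ and $\ol{\bm x}^0$ be the nonnegative unit eigenvectors for $q_1(G_0)$ and $q_1(\ol{G_0})$. The entries of $\bm x^0$ on and off $C$ have ratio tending to $\kappa/(\sigma-\kappa)$. So the entries of $\sqrt n\,\bm x^0$ tend to $0.34\ldots$ on $C$ and to $2.34\ldots$ off $C$. The entries of $\sqrt n\,\ol{\bm x}^0$ tend to $(1-\kappa)^{-1/2}=1.09\ldots$ on $C$, and they vanish off $C$.

By Lemma \ref{lem:structure}, $\|Q(G)-Q(G_0)\|=O(\sqrt n)$. The two largest eigenvalues of $Q(G_0)$ differ by at least $0.2n$. The Davis--Kahan perturbation bound now gives $\|\bm x-\bm x^0\|=O(n^{-1/2})$. Compare the equation
\[
(q-d_G(v))\,x_v=\sum_{u\in N_G(v)}x_u
\]
with its counterpart for $G_0$. The right sides differ by $O(1)$. The coefficients on the left are at least $0.2n$ and differ by $O(\sqrt n)$. Hence $x_v=x^0_v+O(1/n)$ for every $v$. The same argument gives $\ol x_v=\ol x^0_v+O(1/n)$.
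\end{proof}

It remains to combine these estimates.

\begin{proof}[Proof of Theorem \ref{thm:product}]
The first statement is contained in Lemma \ref{lem:values}, which also gives $1.28n<q<1.29n$ and $1.67n<\ol q<1.68n$. By Lemma \ref{lem:vectors}, $\delta_{uv}=O(n^{-2})$ for all pairs. If $u,v\in C$, then
\[
\Delta_{uv}<1.68\cdot0.8^2-1.28\cdot2^2<-4 .
\]
If at least one of $u,v$ lies outside $C$, then
\[
\Delta_{uv}>1.67\cdot2.6^2-1.29\cdot1.2^2>9 .
\]
By Lemma \ref{lem:adjacent}, $G=G_0$. Thus $G=CS_{n,k}$ for an integer $k$ that maximizes the strictly concave function $\sigma_n\tau_n$ over the integers. This forces $k\in\{\lfloor k_n\rfloor,\lceil k_n\rceil\}$.
\end{proof}

\end{document}
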